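\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\DeclareMathOperator{\NS}{NS}

\begin{document}

\title[Loxodromic K3 surfaces and adjunction]{The Hilbert property of loxodromic K3 surfaces and the adjunction formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Gvirtz-Chen, Huang, Ji and Xie that a K3 surface over a number field with an automorphism of positive entropy has the potential Hilbert property. The adjunction formula and a dimension count in a N\'eron--Severi group replace the theory of laminar currents.
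\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hilbert property for K3 surfaces}
Let $X$ be a geometrically integral variety over a number field $k$. A subset of $X(k)$ is \emph{thin} if it lies in $\pi(Y(k))$ for some generically finite morphism $\pi:Y\to X$ without a rational section, where $Y$ may be reducible \cite[\S3.1]{Serre}. The variety $X$ has the \emph{Hilbert property} when $X(k)$ is not thin, and the \emph{potential Hilbert property} when this holds over a finite extension of $k$. Hilbert's irreducibility theorem says that $\BP^1_k$ has the Hilbert property.

Every K3 surface is expected to have the potential Hilbert property (see \cite{CZ,GM1}). Bogomolov--Tschinkel \cite{BT} proved the weaker statement of potential density for K3 surfaces that are elliptic or have infinitely many automorphisms. A method based on several elliptic fibrations was introduced by Corvaja--Zannier \cite{CZ} and developed by Demeio \cite{Demeio}. It led Gvirtz-Chen--Mezzedimi \cite{GM1,GM2} to the potential Hilbert property for all K3 surfaces with two such fibrations. A second method, based on rational curves that do not lift to a given cover, was applied to Jacobian Kummer varieties by Gvirtz-Chen--Huang \cite{GH}. Gvirtz-Chen--Huang--Ji--Xie \cite{GHJX} recently combined it with complex dynamics, and thereby reached K3 surfaces with no elliptic fibration. We show here that classical intersection theory suffices for their theorem.

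\subsection{Statement of the main result}
Fix an embedding $\overline k\subseteq\BC$. An automorphism $f$ of a complex projective surface $X$ has \emph{positive entropy} if the spectral radius $\lambda_f$ of $f^*$ on $H^{1,1}(X,\BR)$ exceeds $1$. A surface over $k$ is \emph{loxodromic} if it has such an automorphism over $\overline k$.

\begin{theorem}[{\cite[Theorem 1.2]{GHJX}}]\label{thm:main}
Every loxodromic K3 surface over a number field has the potential Hilbert property.
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}
\item In geometric Picard rank $\rho\geq5$, a loxodromic K3 surface has two elliptic fibrations and is covered by the earlier paper \cite{GM2}. The proof in \cite{GHJX} quotes that result, and its work lies in the case $\rho\leq4$. We quote the same result, but only for $\rho\geq8$. All surfaces with $\rho\leq7$, elliptic or not, are treated directly.
\item For $\rho\leq7$ we need only Hilbert's theorem, the Bogomolov--Mumford theorem on rational curves, and textbook facts on surfaces and linear algebra. No result of \cite{GHJX} is used. Besides Green currents and laminar currents, we dispense with the overlattices of root lattices, the Shimada--Zhang theorem, the finite generation of the automorphism group and Neumann's lemma, all of which enter the original proof.
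\end{enumerate}
\end{remarks}

\subsection{Notation and conventions}
K3 surfaces are projective, and curves are reduced and irreducible. On a smooth complex projective surface $X$, the intersection pairing is written $\langle u,v\rangle$, with $u^2=\langle u,u\rangle$, and $\rho(X)$ is the dimension of $\NS(X)_\BR$. A divisor and its class are denoted by the same letter. The Hodge index theorem is used in the following form: the orthogonal complement of a class of positive square is negative definite.

A \emph{cover} is a surjective morphism $\pi:Y\to X$ of degree at least $2$ between smooth projective geometrically integral surfaces. Its ramification divisor $R_\pi$ is effective, and $R_\pi\sim K_Y$ if $X$ is a K3 surface. A \emph{lift} of a curve $C\subseteq X$ is a curve $E\subseteq Y$ that $\pi$ maps birationally onto $C$.

Once an automorphism $f$ is given, we write $C_n:=f^n(C)$. The curve $C$ is \emph{periodic} if $C_n=C$ for some $n\geq1$. Otherwise the $C_n$ are pairwise distinct.

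\subsection{Strategy of the proof}
As in \cite{GHJX}, we start from a non-periodic rational curve $C$ and look for iterates $C_n$ that lift to none of finitely many given covers. The original argument counts the tangencies of $C_n$ with a branch curve. Ours compares the lifts with one another. Consider one cover $\pi:Y\to X$, branched along some non-periodic curve.

\medskip
\textbf{Step 1: Lifts have very negative square.} The arithmetic genus of a lift $E_n$ of $C_n$ is at most that of $C$, whereas the intersection number of $C_n$ with the branch divisor tends to infinity. By adjunction, this forces $E_n^2\to-\infty$.

\medskip
\textbf{Step 2: Few nearby iterates can lift.} For $m\neq n$ we have $0\leq\langle E_m,E_n\rangle\leq\langle C_m,C_n\rangle$, and the right side depends only on $|m-n|$. So if $n$ runs through an interval of fixed length that is far from $0$, the lifts have a diagonally dominant intersection matrix. They are therefore linearly independent, and there are at most $\rho(Y)$ of them.

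\medskip
When $\rho(X)\leq7$, a comparison of Euler characteristics shows that every cover is branched along a non-periodic curve.

The classes of the lifts are also studied in \cite[\S5]{GHJX}, where the Hodge index theorem identifies the leading term of $E_n$ as $\pi^*C_n/\deg\pi$. Step~1 concerns the remainder. Step~2 is in the spirit of Mumford's gap principle \cite{Mumford}, in which sparsity also comes from the angles between vectors in a space of fixed dimension.

\subsection{Organization of the paper}
In \S\ref{se:criterion} we deduce Theorem \ref{thm:main} from two propositions about a single cover; this includes Step~2. The first proposition, which is Step~1, is proved in \S\ref{se:negativity}, and the second in \S\ref{se:euler}. Two examples in \S\ref{se:examples} illustrate them.

\section{A non-liftability criterion for orbits of curves}\label{se:criterion}

The geometric statement behind Theorem \ref{thm:main} is this.

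\begin{theorem}\label{thm:nolift}
Let $f$ be a positive entropy automorphism of a complex K3 surface $X$ with at most five periodic curves. Let $C\subseteq X$ be a non-periodic curve, and let $\pi_i:Y_i\to X$, $1\leq i\leq r$, be covers. Then, for infinitely many $n\geq0$, the curve $C_n$ has no lift to any of the $Y_i$.
\end{theorem}

It has the following consequence over the ground field. The deduction is that of \cite[Proposition 5.1]{GH}, and we include it for completeness.

\begin{theorem}\label{thm:ground}
Let $X$ be a K3 surface over a number field $k$. Suppose that $X$ has a $k$-automorphism $f$ of positive entropy with at most five periodic curves over $\BC$, and a non-periodic curve $C$ that is $k$-birational to $\BP^1_k$. Then $X$ has the Hilbert property over $k$.
\end{theorem}

\begin{proof}
Suppose that $X(k)$ is thin. On an integral variety that is not geometrically integral, the rational points are not dense. So, after compactifying and resolving singularities, we obtain covers $\pi_i:Y_i\to X$ over $k$ and a closed subset $Z\subsetneq X$ with
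\[
X(k)\subseteq Z(k)\cup\pi_1(Y_1(k))\cup\dots\cup\pi_r(Y_r(k)).
\]
Only finitely many $C_n$ lie in $Z$. By Theorem \ref{thm:nolift}, some $C_n\not\subseteq Z$ has no lift to any $Y_{i,\BC}$. The morphisms $\pi_i^{-1}(C_n)\to C_n$ are generically finite, and they have no rational section, since the closure of its image would be a lift. As $C_n\cap Z$ is finite, $C_n(k)$ is thin in $C_n$. But $C_n$ is $k$-birational to $\BP^1_k$, so this contradicts Hilbert's irreducibility theorem.
\end{proof}

\subsection{Periodic curves}\label{se:periodic}
The facts in this subsection are well known (cf.\ \cite{Cantat} and \cite[Proposition 3.1]{Kawaguchi}). Let $f$ be an automorphism of a complex K3 surface $X$ with $\lambda:=\lambda_f>1$.

The orthogonal complement of $\NS(X)_\BR$ in $H^{1,1}(X,\BR)$ is negative definite. Hence $\lambda$ is the spectral radius on $\NS(X)_\BR$ of the isometry $f^*$, and also of its adjoint $f_*=(f^*)^{-1}$. A linear map that preserves a closed convex cone, with non-empty interior and containing no line, has an eigenvector in that cone for its spectral radius \cite{Birkhoff}. So there are non-zero nef classes $\theta^\pm$ with $f^*\theta^\pm=\lambda^{\pm1}\theta^\pm$. They are isotropic and not proportional, so by the Hodge index theorem we can scale them to have $\langle\theta^+,\theta^-\rangle=1$, and
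\[
N:=\{\theta^+,\theta^-\}^\perp\subseteq\NS(X)_\BR
\]
is negative definite of dimension $\rho(X)-2$. Orbits in $N$ are bounded, so for each class $u$,
\begin{equation}\label{eq:orbit}
f_*^nu=\lambda^n\langle u,\theta^+\rangle\,\theta^-+\lambda^{-n}\langle u,\theta^-\rangle\,\theta^++O(1)\qquad(n\in\BZ).
\end{equation}

\begin{lemma}\label{le:periodic}\hfill
\begin{enumerate}
\item A curve is periodic if and only if its class lies in $N$. There are at most $\rho(X)-2$ such curves, and each is smooth and rational.
\item If $C$ is a non-periodic curve and $D$ is an effective divisor with a non-periodic component, then $\langle C_n,D\rangle\to+\infty$ as $n\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A curve with class in $N$ has negative square, so it is smooth and rational by adjunction. A linear relation between such curves gives numerically equivalent effective $\BR$-divisors $A,A'$ with class in $N$ and no common component. Then $A^2=\langle A,A'\rangle\geq0$, so their class is zero, and $A=A'=0$ because they are effective. Thus there are at most $\dim N$ such curves. They are permuted by $f$, hence periodic. Conversely, the class of a periodic curve lies in $N$ by \eqref{eq:orbit}.

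(ii) Suppose that a curve $\Gamma$ is orthogonal to one of $\theta^\pm$. By \eqref{eq:orbit}, the forward or the backward orbit of its class is bounded in the lattice $\NS(X)$. The class is then fixed by a power of $f_*$, so it lies in $N$ by \eqref{eq:orbit} again, and $\Gamma$ is periodic. Since $\theta^\pm$ are nef, it follows that $\langle C,\theta^+\rangle>0$ and $\langle D,\theta^-\rangle>0$. Now pair \eqref{eq:orbit} for $u=C$ with $D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We use two known results.
\begin{enumerate}[label=(\Alph*)]
\item On a K3 surface over an algebraically closed field, every non-zero effective divisor is linearly equivalent to a sum of possibly singular rational curves (Bogomolov--Mumford; see \cite[Proposition 2.5]{BT} and \cite[Theorem 1.1]{LL}).
\item A K3 surface over a number field with two distinct elliptic fibrations, not required to have sections, has the potential Hilbert property \cite[Theorem 1.1]{GM2}.
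\end{enumerate}
Let $f$ be a positive entropy automorphism of $X_{\overline k}$, and put $\rho:=\rho(X_\BC)$. Recall that $\NS(X_{\overline k})=\NS(X_\BC)$.

Suppose that $\rho\leq7$. By Lemma \ref{le:periodic}, $f$ has at most five periodic curves. Use (A) to write an ample class as a sum of rational curves on $X_{\overline k}$. An ample class is not in $N$, so one of these curves, say $C$, is not periodic. The automorphism $f$, the curve $C$ and a birational map $\BP^1\to C$ are defined over a finite extension of $k$, and Theorem \ref{thm:ground} applies over that field.

Suppose that $\rho\geq8$. Like every K3 surface of Picard rank at least $5$, the surface $X_{\overline k}$ has an elliptic fibration \cite[Proposition 11.1.3]{Huybrechts}. Its fibre class $F$ is non-zero and isotropic, so $F\notin N$, and $f_*F\neq F$ by \eqref{eq:orbit}. Transporting the fibration by $f$ gives a second one. Both are defined over a finite extension of $k$, and (B) applies. \qed

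\subsection{Reduction of Theorem \ref{thm:nolift} to two propositions}
In both statements, $f$ is a positive entropy automorphism of a complex K3 surface $X$, and $\pi:Y\to X$ is a cover of degree $d$.

\begin{proposition}\label{prop:negative}
Let $C$ be a non-periodic curve, and assume that $\pi_*R_\pi$ has a non-periodic component. For every $M\geq0$ there is $n_0$ such that $E^2<-M$ for every $n\geq n_0$ and every lift $E$ of $C_n$.
\end{proposition}

\begin{proposition}\label{prop:branch}
If $f$ has at most five periodic curves, then $\pi_*R_\pi$ has a non-periodic component.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:nolift}]
Put
\[
L:=\sum_{i=1}^r\rho(Y_i),\qquad M:=2\sum_{j=1}^L\langle C,C_j\rangle.
\]
By the two propositions, there is $n_0$ such that for $n\geq n_0$ every lift of $C_n$ to any $Y_i$ has square less than $-M$. Let $J$ be any set of $L+1$ consecutive integers, all at least $n_0$. Let $J_i$ be the set of $n\in J$ for which $C_n$ has a lift to $Y_i$. It is enough to show that $\#J_i\leq\rho(Y_i)$, since then some $n\in J$ lies in no $J_i$.

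Fix $i$, and choose a lift $E_n\subseteq Y_i$ of $C_n$ for each $n\in J_i$. Let $m\neq n$ be in $J_i$. The divisor $\pi_i^*C_n-E_n$ is effective, and $E_m$ is not one of its components because $\pi_i(E_m)=C_m\neq C_n$. With the projection formula, this gives
\[
0\leq\langle E_n,E_m\rangle\leq\langle\pi_i^*C_n,E_m\rangle=\langle C_n,C_m\rangle=\langle C,C_{|m-n|}\rangle.
\]
So in each row of the matrix $(\langle E_n,E_m\rangle)_{n,m\in J_i}$, the off-diagonal entries are non-negative with sum at most $M$, while the diagonal entry is less than $-M$. A strictly diagonally dominant matrix is invertible. Hence the classes $E_n$, $n\in J_i$, are linearly independent in $\NS(Y_i)_\BR$, and $\#J_i\leq\rho(Y_i)$.
\end{proof}

\section{Negativity via adjunction}\label{se:negativity}

\begin{proof}[Proof of Proposition \ref{prop:negative}]
Let $E$ be a lift of $C_n$. The morphism $\nu:E\to C_n$ is finite and birational, so $\mathcal O_{C_n}\to\nu_*\mathcal O_E$ is injective with cokernel of finite length. Therefore $\chi(\mathcal O_E)\geq\chi(\mathcal O_{C_n})$. By the adjunction formula on $Y$ and on $X$, this reads
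\begin{equation}\label{eq:adjunction}
E^2+\langle K_Y,E\rangle\leq C_n^2=C^2.
\end{equation}

Let $W$ be the kernel of $\pi_*:\NS(Y)_\BR\to\NS(X)_\BR$. It is orthogonal to $\pi^*\NS(X)_\BR$, which contains a class of positive square. So $\|w\|:=\sqrt{-w^2}$ is a Euclidean norm on $W$. Put $D:=\pi_*R_\pi$. Since $\pi_*\pi^*$ is multiplication by $d$, we can write
\[
E=\tfrac1d\,\pi^*C_n+P,\qquad K_Y=\tfrac1d\,\pi^*D+Q,\qquad P,Q\in W,
\]
where $Q$ depends only on $\pi$. Orthogonality and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:split}
E^2=\tfrac1d\,C^2-\|P\|^2,\qquad
\langle K_Y,E\rangle\geq\tfrac1d\langle C_n,D\rangle-\|P\|\,\|Q\|.
\end{equation}
Substituting in \eqref{eq:adjunction}, we find
\[
\|P\|^2+\|P\|\,\|Q\|\geq\tfrac1d\langle C_n,D\rangle-\left(1-\tfrac1d\right)C^2.
\]
The right side does not depend on the choice of $E$, and it tends to $+\infty$ by Lemma \ref{le:periodic}(ii). Thus $\|P\|\to\infty$ uniformly in $E$, and $E^2\to-\infty$ by \eqref{eq:split}.
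\end{proof}

\begin{remark}
Under the hypotheses of Proposition \ref{prop:negative}, \cite[Theorem 2.1]{GHJX} shows that $C_n$ has no lift for \emph{all} large $n$. Theorem \ref{thm:main} does not need this, but it can also be recovered. By \cite{Hao}, the curves of bounded geometric genus on a smooth complex projective surface have squares bounded below. All lifts have the geometric genus of $C$, so by Proposition \ref{prop:negative} there are none for large $n$.
\end{remark}

\section{Ramification via Euler characteristics}\label{se:euler}

We write $e$ for the topological Euler characteristic. Comparing its values is a standard way to study covers between K3 surfaces (cf.\ \cite{Xiao}). In \cite[Lemma 2.3]{GHJX}, a stronger form of Proposition \ref{prop:branch} is derived from lattice theory and a theorem of Shimada--Zhang \cite{SZ}.

If $\Gamma_1,\dots,\Gamma_m$ are distinct smooth rational curves on a smooth projective surface, a point lying on $s$ of them lowers the Euler characteristic of their union by $s-1$. Hence
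\begin{equation}\label{eq:union}
2m-\sum_{i<j}\langle\Gamma_i,\Gamma_j\rangle\leq e(\Gamma_1\cup\dots\cup\Gamma_m)\leq2m.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:branch}]
Let $B$ be the union of the periodic curves, and put $U:=X\setminus B$. By Lemma \ref{le:periodic}(i) and \eqref{eq:union}, we have $e(U)=24-e(B)\geq14$.

Suppose that $\pi_*R_\pi$ is supported in $B$. Let $Y'$ be the normalization of $X$ in the function field of $Y$, and let $V\subseteq Y'$ be the preimage of $U$. The morphism $Y\to Y'$ is an isomorphism away from finitely many points of $Y'$, so the finite morphism $V\to U$ is unramified in codimension one. By purity of the branch locus it is \'etale. So $V$ is smooth and
\begin{equation}\label{eq:large}
e(V)=d\cdot e(U)\geq28.
\end{equation}

Let $S\to Y'$ be a projective resolution that is an isomorphism over $V$, and put $T:=S\setminus V$. Then:
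\begin{enumerate}[label=(\alph*)]
\item every non-zero effective divisor supported in $T$ has negative square;
\item $K_S\sim R$ for some divisor $R\geq0$ supported in $T$.
\end{enumerate}
Indeed, each curve in $T$ maps to a point or to a periodic curve. It is thus orthogonal to the pullback of $\theta^++\theta^-$, whose square is $2d>0$, and (a) follows from the Hodge index theorem. For (b), take the ramification divisor of $S\to X$.

Both properties survive the contraction of a $(-1)$-curve in $T$: pull divisors back for (a), and push $R$ forward for (b). We may therefore assume that $T$, which may now have isolated points, contains no $(-1)$-curve. Let $\Gamma_1,\dots,\Gamma_m$ be the curves in $T$. They have negative square, so $\langle K_S,\Gamma_j\rangle\geq0$ by adjunction. Then $R^2=\langle K_S,R\rangle\geq0$, so $R=0$ by (a), and $K_S$ is trivial. Noether's formula gives
\[
e(S)=12\chi(\mathcal O_S)=12\bigl(2-h^1(\mathcal O_S)\bigr)\leq24.
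\]
By adjunction again, each $\Gamma_j$ is smooth and rational with $\Gamma_j^2=-2$. The inequality $(\sum_j\Gamma_j)^2\leq0$ now says that $\sum_{i<j}\langle\Gamma_i,\Gamma_j\rangle\leq m$, so $e(T)\geq0$ by \eqref{eq:union}. Hence $e(V)=e(S)-e(T)\leq24$, contrary to \eqref{eq:large}.
\end{proof}

This completes the proofs of Theorems \ref{thm:nolift}, \ref{thm:ground} and \ref{thm:main}.

\section{Examples}\label{se:examples}

\begin{example}[Double covers]
Let $\pi:Y\to X$ be a finite double cover of a K3 surface with smooth branch divisor $D$, and let $C\not\subseteq D$ be a curve with a lift $E$. Then $\pi^*C=E+E'$, where $E'$ is the conjugate lift, and $E^2=C^2-\langle E,E'\rangle$. Since $K_Y=\frac12\pi^*D$, inequality \eqref{eq:adjunction} becomes
\[
\langle E,E'\rangle\geq\tfrac12\langle C,D\rangle.
\]
Geometrically, the two lifts meet above every point of $C\cap D$. In this way the non-transversal intersections counted in \cite{GHJX} are recorded by the single number $E^2$.
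\end{example}

\begin{example}[Kummer surfaces]
Let $A$ be the square of an elliptic curve and let $X$ be its Kummer surface. The matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ induces a positive entropy automorphism of $X$ that permutes the sixteen exceptional curves. These curves form the branch divisor of the double cover of $X$ by the blow-up of $A$ at its $2$-torsion points. So Proposition \ref{prop:branch} does require a bound on the number of periodic curves. That proposition is the only reason for the restriction $\rho\leq7$ in our direct argument.
\end{example}

\begin{thebibliography}{GHJX26}

\bibitem[Bir67]{Birkhoff} G.~Birkhoff, \emph{Linear transformations with invariant cones}, Amer. Math. Monthly \textbf{74} (1967), 274--276.

\bibitem[BT00]{BT} F.~Bogomolov and Yu.~Tschinkel, \emph{Density of rational points on elliptic K3 surfaces}, Asian J. Math. \textbf{4} (2000), 351--368.

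\bibitem[Can01]{Cantat} S.~Cantat, \emph{Dynamique des automorphismes des surfaces K3}, Acta Math. \textbf{187} (2001), 1--57.

\bibitem[CZ17]{CZ} P.~Corvaja and U.~Zannier, \emph{On the Hilbert property and the fundamental group of algebraic varieties}, Math. Z. \textbf{286} (2017), 579--602.

\bibitem[Dem21]{Demeio} J.~L.~Demeio, \emph{Elliptic fibrations and the Hilbert property}, Int. Math. Res. Not. IMRN (2021); arXiv:1808.09808.

\bibitem[GH26]{GH} D.~Gvirtz-Chen and Z.~Huang, \emph{Rational curves and the Hilbert property on Jacobian Kummer varieties}, Algebra Number Theory \textbf{20} (2026); arXiv:2205.04364.

\bibitem[GHJX26]{GHJX} D.~Gvirtz-Chen, Z.~Huang, Z.~Ji and J.~Xie, \emph{Rational points on loxodromic K3 surfaces and complex dynamics}, arXiv:2611.04210.

\bibitem[GM23]{GM1} D.~Gvirtz-Chen and G.~Mezzedimi, \emph{A Hilbert irreducibility theorem for Enriques surfaces}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2109.03726.

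\bibitem[GM24]{GM2} D.~Gvirtz-Chen and G.~Mezzedimi, \emph{Non-thin rational points for elliptic K3 surfaces}, arXiv:2404.06844.

\bibitem[Hao19]{Hao} F.~Hao, \emph{Weak bounded negativity conjecture}, Proc. Amer. Math. Soc. \textbf{147} (2019), 3233--3238.

\bibitem[Huy16]{Huybrechts} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Kaw08]{Kawaguchi} S.~Kawaguchi, \emph{Projective surface automorphisms of positive topological entropy from an arithmetic viewpoint}, Amer. J. Math. \textbf{130} (2008), 159--186.

\bibitem[LL12]{LL} J.~Li and C.~Liedtke, \emph{Rational curves on K3 surfaces}, Invent. Math. \textbf{188} (2012), 713--727; numbering as in arXiv:1012.3777.

\bibitem[Mum65]{Mumford} D.~Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. \textbf{87} (1965), 1007--1016.

\bibitem[Ser08]{Serre} J.-P.~Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

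\bibitem[SZ01]{SZ} I.~Shimada and D.-Q.~Zhang, \emph{Classification of extremal elliptic K3 surfaces and fundamental groups of open K3 surfaces}, Nagoya Math. J. \textbf{161} (2001), 23--54.

\bibitem[Xia96]{Xiao} G.~Xiao, \emph{Galois covers between K3 surfaces}, Ann. Inst. Fourier (Grenoble) \textbf{46} (1996), 73--88.

\end{thebibliography}

\end{document}
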